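\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pf}{\operatorname{Pf}}

\title[Polynomiality of transverse Poisson structures]{Polynomiality and degree of \\ Poisson structures transverse to coadjoint orbits}
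\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D17, 17B63. Secondary 17B08, 14J17.}

\begin{document}

\begin{abstract}
Damianou conjectured, and Cushman and Roberts proved, that the Poisson structure transverse to a coadjoint orbit of a semisimple Lie algebra is polynomial. For a general Lie algebra it was only known to be rational. We prove that it is polynomial, in suitable birational coordinates, for every coadjoint orbit $\OO$ of every finite dimensional real or complex Lie algebra. In suitable analytic coordinates its degree is at most $\dim\OO+3$, and nilpotent examples show that degree $\frac12\dim\OO+1$ can be necessary. Finally we compute the least possible degree, over all formal coordinates, for the subregular nilpotent orbit of every complex simple Lie algebra. It never exceeds three, and it is at most two precisely when the Lie algebra has type {\sf A} or the associated simple singularity occurs on a cubic surface.
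\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

By Weinstein's splitting theorem, a Poisson manifold is locally the product of a symplectic manifold and a Poisson manifold whose bracket vanishes at the base point \cite{We83}. The second factor is the \emph{transverse Poisson structure}. It is well defined up to a change of coordinates, and it carries all of the local information about the bracket. The basic examples come from the dual $\g^*$ of a Lie algebra, where the symplectic leaves are the coadjoint orbits. For nilpotent orbits of semisimple Lie algebras one obtains the Slodowy slices, which are the classical limits of finite $W$-algebras \cite{GG02, Pr02}.

Although the bracket on $\g^*$ is linear, its transverse structures need not be; see the erratum to \cite{We83}. The question of how complicated they can be has been studied ever since. Each complement $\n$ to the stabiliser of $\mu\in\g^*$ gives an affine transversal $\mu+\n^\perp$, on which the bracket is computed by Dirac reduction. Oh showed that it is at most quadratic if $\n$ is a subalgebra \cite{Oh86}. Orbits admitting such a complement were investigated by Sabourin \cite{Sa05} and recently by Panyushev \cite{Pa26}. Saint-Germain observed that the bracket is always rational \cite{SG99}. Damianou conjectured that it is polynomial when $\g$ is semisimple \cite{Da96}, and this was proved by Cushman and Roberts \cite{CR02}, with refinements in \cite{Sa05, DSV07}. These arguments use an $\mathfrak{sl}_2$-triple to show that the denominator in Dirac's formula is constant. For other Lie algebras denominators do occur, already for the Euclidean algebra $\mathfrak{e}(3)$; see \cite{CF10} and Example~\ref{E:e3}.

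In \cite[\S1]{DSV07} Damianou, Sabourin and Vanhaecke ask for which Lie algebras, orbits and complements the transverse structure is polynomial. In linear coordinates both polynomiality and the degree depend on the complement, even for the subregular orbit of $\mathfrak{sl}_4$ \cite[\S2]{Sa05}. In this paper we treat the intrinsic form of the problem, whose answer depends only on the orbit: \emph{when are there coordinates in which the transverse bracket is polynomial, and how small can its degree be made?}

\subsection{Statement of results}

Let $\g$ be a finite dimensional Lie algebra over $\K=\R$ or $\C$, and let $\OO\subseteq\g^*$ be a coadjoint orbit. We write $\delta(\OO)$ for the least $d\ge0$ such that, in some system of formal coordinates $y_1,\dots,y_n$ for the transverse structure, every $\{y_i,y_j\}$ is a polynomial of degree at most $d$. If there is no such $d$ we put $\delta(\OO)=\infty$.

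Our first main theorem says that the conclusion of Damianou's conjecture holds with no hypothesis on the Lie algebra.

\begin{TheoremA}
Let $\g$ be any finite dimensional Lie algebra over $\K$, let $\OO$ be a coadjoint orbit of codimension $n$, and let $\mu\in\OO$.
\begin{enumerate}
\item There are an affine transversal $N$ at $\mu$ and rational functions $y_1,\dots,y_n$ on $N$, identifying a Zariski neighbourhood of $\mu$ with a Zariski open subset of $\K^n$, such that every transverse bracket $\{y_i,y_j\}$ is a polynomial in $y_1,\dots,y_n$.
\item In suitable analytic coordinates at $\mu$ the transverse bracket is polynomial of degree at most $\dim\OO+3$. In particular $\delta(\OO)\le\dim\OO+3$.
\end{enumerate}
\end{TheoremA}

To prove this we first make the Dirac bracket quasi-homogeneous, with a denominator $D$ of weight zero. The weights need not be positive, so $D$ need not be constant. We then move each point along the flow of the grading, by an amount depending on the value of $D$ at that point, and this clears the denominator. The construction is compatible with Dirac reduction to the fixed points of a reductive group of automorphisms (Proposition~\ref{P:fixed}). It also has the following consequence.

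\begin{Corollary*}
Suppose that a real Lie group acts freely and properly on a symplectic manifold, with an equivariant moment map. Then every point of the quotient Poisson manifold has smooth local coordinates in which the bracket is polynomial.
\end{Corollary*}

An elementary family of examples shows that the bound in Theorem~A has the correct order of growth.

\begin{TheoremB}
For each $r\ge1$ there is a two-step nilpotent Lie algebra with a coadjoint orbit $\OO$ of dimension $2r$ and codimension $4$ such that $\delta(\OO)=r+1$.
\end{TheoremB}

For a complex simple Lie algebra the structure transverse to the regular nilpotent orbit is zero, and so the first case of interest is the subregular orbit. Its bracket was computed in \cite{DSV07}, and in the normal form given there the degree grows with the rank. Our last theorem determines the intrinsic degree in every type.

\begin{TheoremC}
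Let $\OO$ be the subregular nilpotent orbit of a complex simple Lie algebra. Then
$$\delta(\OO)=\begin{cases}
1 & \text{in type } {\sf A}_1,\\
2 & \text{in types } {\sf A}_\ell\ (\ell\ge2),\ {\sf B}_2,\ {\sf B}_3,\ {\sf C}_3,\ {\sf C}_4,\ {\sf D}_4,\ {\sf D}_5,\ {\sf E}_6,\ {\sf F}_4,\ {\sf G}_2,\\
3 & \text{in types } {\sf B}_\ell\ (\ell\ge4),\ {\sf C}_\ell\ (\ell\ge5),\ {\sf D}_\ell\ (\ell\ge6),\ {\sf E}_7,\ {\sf E}_8.
\end{cases}$$
In every case the minimum is attained by global polynomial coordinates on the Slodowy slice.
\end{TheoremC}

The lower bounds are the substantial part of this theorem, since the competing coordinates are not assumed to be algebraic, convergent or homogeneous. We show that a quadratic model must have one of three shapes. Two of them force the Kleinian singularity to lie on a cubic surface, and the third occurs only for singularities of type {\sf A}.

We do not classify the complements $\n$ for which the bracket is already polynomial in linear coordinates. We also leave open the exact maximum of $\delta(\OO)$ over orbits of dimension $2r$, which lies between $r+1$ and $2r+3$.

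\section{Preliminaries}

\subsection{Dirac reduction to an affine transversal}
\label{ss:dirac}

Fix $\mu\in\g^*$, let $\g_\mu=\{x\in\g\mid\mu([x,\g])=0\}$, and write $n=\dim\g_\mu$ and $2r=\dim\g-n=\dim\OO$. Choose a vector space complement $\n$ to $\g_\mu$, with basis $e_1,\dots,e_{2r}$, and put $N=\mu+\n^\perp$. We regard elements of $\g$ as functions on $N$, so that any basis $x_1,\dots,x_n$ of $\g_\mu$ is a system of affine coordinates on $N$.

The skew-symmetric matrix $C(\nu)=\big(\nu([e_a,e_b])\big)_{a,b}$ is invertible at $\nu=\mu$. On the open subset of $N$ where it is invertible, the transverse bracket is given by Dirac's formula
\begin{equation}
\label{e:dirac}
\{x_i,x_j\}(\nu)=\nu([x_i,x_j])-\sum_{a,b}\nu([x_i,e_a])\,\big(C(\nu)^{-1}\big)_{a,b}\,\nu([e_b,x_j]).
\end{equation}
Its germ at $\mu$ is independent, up to isomorphism, of the choices of $\n$ and of $\mu\in\OO$; see \cite{We83} and \cite[\S\S1--2]{DSV07}.

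Put $D(\nu)=\Pf C(\nu)/\Pf C(\mu)$, with $D=1$ if $r=0$. The nonzero entries of $(\Pf C)\,C^{-1}$ are, up to sign, Pfaffians of size $2r-2$. Therefore there are polynomials $P_{i,j}$ with
\begin{equation}
\label{e:PD}
\{x_i,x_j\}=P_{i,j}/D,\qquad \deg P_{i,j}\le r+1,\qquad \deg D\le r,\qquad D(\mu)=1.
\end{equation}
Throughout the paper \emph{degree} means total degree, and other gradings are described in terms of \emph{weights}.

\subsection{A grading adapted to a linear form}

The next lemma provides a substitute for the Dynkin grading.

\begin{Lemma}
\label{L:grading}
If $\mu(\g_\mu)=0$ then there is a Lie algebra grading $\g=\bigoplus_{c\in\Q}\g(c)$ such that $\mu(\g(c))=0$ for $c\ne-1$. The subspace $\g_\mu$ is graded.
\end{Lemma}

\begin{proof}
The map $x\mapsto\mu([x,\cdot\,])$ sends $\g$ onto $\g_\mu^\perp$, which contains $\mu$. Hence there is $h\in\g$ with $\mu\circ(\ad h+1)=0$. Complexify if $\K=\R$, and let $\g^\lambda$ be the generalised eigenspaces of $\ad h$. Then $[\g^\lambda,\g^{\lambda'}]\subseteq\g^{\lambda+\lambda'}$, and $\mu(\g^\lambda)=0$ for $\lambda\ne-1$.

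Choose a $\Q$-linear map $\rho:\R\to\Q$ with $\rho(1)=1$, and let $\g(c)$ be the sum of those $\g^\lambda$ with $\rho(\operatorname{Re}\lambda)=c$. This is a grading with the required property. If $\K=\R$ it is stable under complex conjugation, and so it descends to $\g$. Finally, the form $\mu([\cdot,\cdot])$ pairs $\g(c)$ only with $\g(-1-c)$, so its kernel $\g_\mu$ is graded.
\end{proof}

\subsection{Simple singularities on surfaces of small degree}

We shall say that a simple surface singularity is \emph{small} if its type is one of
$${\sf A}_1,\ {\sf A}_2,\ {\sf A}_3,\ {\sf A}_4,\ {\sf A}_5,\ {\sf D}_4,\ {\sf D}_5,\ {\sf E}_6.$$
By the classification of cubic surfaces \cite{BW79}, every simple singularity of a surface of degree at most $3$ in $\PP^3$ is small. Non-normal surfaces add nothing here: we may pass to the irreducible component through the point, and the singular locus of a non-normal irreducible cubic is a line. We also need the following classical consequence.

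\begin{Lemma}
\label{L:quadrics}
If the scheme theoretic intersection $Y$ of two quadrics in $\PP^4$ has a simple surface singularity at a point $o$, then this singularity is small.
\end{Lemma}

\begin{proof}
Let $X$ be the irreducible component through $o$, so that $\deg X\le4$. If $X$ is a cone with vertex $o$ then its degree equals the multiplicity at $o$, which is $2$, and the singularity is ${\sf A}_1$.

Otherwise choose a smooth point $p\in X$ such that the line through $o$ and $p$ is not contained in $X$. Since $Y=X$ near $o$, this line is not contained in both quadrics, and so it meets $Y$ in the reduced scheme $\{o,p\}$. Projection from $p$ gives a morphism $\varphi:\operatorname{Bl}_pX\to\PP^3$ whose fibre over $\varphi(o)$ is the reduced point $o$. Thus $\varphi$ is a closed immersion over a neighbourhood of $\varphi(o)$, and its image has degree $\deg X-1\le3$.
\end{proof}

\section{Polynomial coordinates}

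\subsection{Clearing a denominator of weight zero}

\begin{Lemma}
\label{L:rescale}
Give the variables $x_1,\dots,x_n$ weights $w_1,\dots,w_n\in\Q$. Let $D\in\K[x]$ be homogeneous of weight $0$, and let $p\in\K^n$ satisfy $D(p)=1$. Suppose that a Poisson bracket on $\{D\ne0\}$ is given by $\{x_i,x_j\}=P_{i,j}/D$, where $P_{i,j}\in\K[x]$ is homogeneous of weight $w_i+w_j-1$. Fix an integer $m\ge2$ and set
$$y_i=D^{mw_i}x_i,$$
using the branch which takes the value $1$ at $p$ for the power of $D$. Then $y_1,\dots,y_n$ are analytic coordinates near $p$, and $\{y_i,y_j\}=Q_{i,j}(y_1,\dots,y_n)$, where $Q_{i,j}$ is the polynomial
\begin{equation}
\label{e:Q}
Q_{i,j}=D^{m-1}P_{i,j}+mD^{m-2}\sum_{k=1}^n\big(w_jx_jP_{i,k}-w_ix_iP_{j,k}\big)\frac{\partial D}{\partial x_k}.
\end{equation}
If every $mw_i$ is an integer then $x\mapsto y$ is an algebraic automorphism of $\{D\ne0\}$.
\end{Lemma}

\begin{proof}
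For a polynomial $f$ which is homogeneous of weight $w$ we have
\begin{equation}
\label{e:homog}
f(y)=D(x)^{mw}f(x).
\end{equation}
In particular $D(y)=D(x)$, and so the substitution has inverse $x_i=D(y)^{-mw_i}y_i$. This proves the first and last assertions. The Leibniz rule and the identity $\{D,D\}=0$ give
\begin{align*}
\{y_i,y_j\}&=D^{m(w_i+w_j)}\Big(\{x_i,x_j\}+mw_jx_j\frac{\{x_i,D\}}{D}-mw_ix_i\frac{\{x_j,D\}}{D}\Big)\\
&=D^{m(w_i+w_j-1)}\,Q_{i,j}(x).
\end{align*}
Every term of \eqref{e:Q} has weight $w_i+w_j-1$. By \eqref{e:homog} the last expression is therefore $Q_{i,j}(y)$.
\end{proof}

For $m=2$, formula \eqref{e:Q} shows that
\begin{equation}
\label{e:degQ}
\deg Q_{i,j}\le\deg D+\max_{k,l}\deg P_{k,l}.
\end{equation}

\subsection{Proof of Theorem A}
\label{ss:proofA}

We bring \eqref{e:PD} into the form required by Lemma~\ref{L:rescale}. Translating coordinates does not affect degrees, so there is no need to centre them at $\mu$.

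\smallskip\noindent
\emph{Case 1: $\mu(\g_\mu)=0$.} Grade $\g$ by Lemma~\ref{L:grading}, take $\n$ to be a graded complement to $\g_\mu$, and choose homogeneous bases $x_i\in\g(w_i-1)$ of $\g_\mu$ and $e_a\in\g(c_a)$ of $\n$. Give the coordinate $x_i$ weight $w_i$. The point $\mu$ is the origin of these coordinates.

We claim that each $x\in\g(c)$ restricts to a function of weight $c+1$ on $N$. Indeed, write $x=x'+x''$ with $x'\in\g_\mu\cap\g(c)$ and $x''\in\n\cap\g(c)$. Then $x|_N=x'+\mu(x'')$, and the constant $\mu(x'')$ is zero unless $c+1=0$.

It follows that $C_{a,b}$ has weight $c_a+c_b+1$, and hence that $D$ is homogeneous. Its constant term is $1$, so its weight is $0$. The entry $(C^{-1})_{a,b}$ has weight $-(c_a+c_b+1)$. Therefore each term of the sum in \eqref{e:dirac} has weight
$$(w_i+c_a)-(c_a+c_b+1)+(c_b+w_j)=w_i+w_j-1,$$
and so does $[x_i,x_j]$. Thus Lemma~\ref{L:rescale} applies with $p=0$. Part (1) follows by taking $m\ge2$ to be a common denominator of the $w_i$. Taking $m=2$ instead, \eqref{e:PD} and \eqref{e:degQ} give a bracket of degree at most $2r+1$.

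\smallskip\noindent
\emph{Case 2: $\mu(\g_\mu)\ne0$.} Choose $x_0\in\g_\mu$ with $\mu(x_0)=1$ and a basis $x_1,\dots,x_{n-1}$ of $\g_\mu\cap\ker\mu$. Let $\n$ be a complement to $\g_\mu\cap\ker\mu$ in $\ker\mu$. Then $\g=\g_\mu\oplus\n$, and $N=\n^\perp$ is a linear subspace. Consequently $D$ and $P_{i,j}$ are forms of degrees $r$ and $r+1$ in $x_0,\dots,x_{n-1}$.

On $\{x_0\ne0\}$ we use the coordinates $s=1/x_0$ and $u_i=x_i/x_0$, in which $\mu=(1,0,\dots,0)$. Writing $\bar f(u)=f(1,u)$, we have $\{x_i,x_j\}=x_0\bar P_{i,j}/\bar D$, and so
$$\{u_i,u_j\}=\frac{s\,(\bar P_{i,j}-u_j\bar P_{i,0}-u_i\bar P_{0,j})}{\bar D},\qquad \{s,u_j\}=-\frac{s^2\bar P_{0,j}}{\bar D}.$$
Give $s$ weight $-1$ and each $u_i$ weight $0$. Then $\bar D$ has weight $0$, whilst the two numerators have weights $-1$ and $-2$ and degree at most $r+3$. Lemma~\ref{L:rescale} with $m=2$ yields birational coordinates in which the bracket is polynomial, of degree at most $2r+3$ by \eqref{e:degQ}. This proves both parts of the theorem. \qed

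\begin{Remark}
For a nilpotent orbit in a semisimple Lie algebra one can arrange that all weights in Case~1 are positive. Then $D=1$ and $y=x$, and we recover the proof of the Cushman--Roberts theorem given in \cite{Sa05, DSV07}. In Case~2 the transversal is the Poissonisation of a Jacobi structure, and the substitution $s\mapsto s/\bar D^2$ is a conformal change of that structure in the sense of \cite{DLM91}. Lemma~\ref{L:rescale} performs the analogous operation at points where the Euler vector field may vanish.
\end{Remark}

\begin{Example}
\label{E:e3}
Let $\g=\mathfrak{e}(3)$, with $[L_i,L_j]=\epsilon_{ijk}L_k$, $[L_i,p_j]=\epsilon_{ijk}p_k$ and $[p_i,p_j]=0$. Take $\mu=L_3^*$ and $\n=\langle L_1,L_2\rangle$. Formula \eqref{e:dirac} gives $\{L_3,p_j\}=\epsilon_{3jk}p_k$ and $\{p_i,p_j\}=-\epsilon_{ijk}\,p_kp_3/L_3$. This bracket has a pole, but it is cubic in the coordinates $1/L_3,p_1,p_2,p_3$.
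\end{Example}

\begin{proof}[Proof of the Corollary]
The quotient map and the moment map form a full dual pair. By \cite[Theorem~8.1]{We83} the transverse structures at corresponding points of the two bases of such a pair are anti-isomorphic. Now apply Theorem~A and the splitting theorem.
\end{proof}

\subsection{Dirac reduction for fixed points}

The fixed locus of a reductive group of Poisson automorphisms inherits a Poisson structure \cite[\S5.4.3]{LPV13}. For a Slodowy slice, and a group fixing the $\mathfrak{sl}_2$-triple, the result is the Slodowy slice of the fixed point subalgebra \cite[Theorem~2.6]{To23}. Our polynomial models have the same property.

\begin{Proposition}
\label{P:fixed}
Let $H$ be a group of automorphisms of $\g$ which fixes $\mu$ and acts completely reducibly. In Theorem~A we may take $N$ to be $H$-stable and the action of $H$ on $y_1,\dots,y_n$ to be linear, with $y_1,\dots,y_d$ invariant and with $N^H$ defined near $\mu$ by $y_{d+1}=\dots=y_n=0$. Setting these last variables to zero in the polynomials $\{y_i,y_j\}$ with $i,j\le d$ gives the transverse structure of $\g^H$ at $\mu|_{\g^H}$.
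\end{Proposition}

\begin{proof}
Write $\g=\g^H\oplus\g'$, where $\g'$ is the sum of the nontrivial simple submodules. Projecting along $\g'$, we may suppose that the element $h$ of Lemma~\ref{L:grading}, or the element $x_0$ of Case~2, is invariant. The complement $\n$ can then be chosen $H$-stable, and the basis of $\g_\mu$ can be chosen inside $\g^H\cup\g'$. The group $H$ multiplies $\Pf C$ by a character, which is trivial since $\Pf C(\mu)\ne0$. So $D$ is invariant, and the first assertion follows from the formulas for the $y_i$, after renumbering.

Invariant linear forms vanish on $\g'$, and $[\g^H,\g']\subseteq\g'$. Hence the stabiliser of $\mu|_{\g^H}$ is $(\g_\mu)^H$, and $N^H$ is the transversal in $(\g^H)^*$ defined by the complement $\n^H$. For $\nu\in N^H$ the matrix $C(\nu)$ is block diagonal with respect to $\n=\n^H\oplus(\n\cap\g')$. Thus for invariant $x_i,x_j$ formula \eqref{e:dirac} restricts to Dirac's formula for $\g^H$. At a point of $N^H$ the differential of an invariant function is a combination of the invariant $dx_i$. Therefore restriction of invariant functions to $N^H$ is a Poisson homomorphism, which gives the second assertion.
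\end{proof}

\subsection{Proof of Theorem B}

Let $\g$ have basis $a_0,\dots,a_r,b_0,\dots,b_r,t,z$, with nonzero brackets
$$[a_i,b_i]=z\quad(0\le i\le r),\qquad [a_i,b_{i-1}]=t\quad(1\le i\le r).$$
For $\mu=t^*$ we have $\g_\mu=\langle a_0,b_r,t,z\rangle$. Let $\n$ be the span of the other $2r$ basis vectors. At a point $\nu\in N$ with $t\ne0$, the vector $\tilde a=\sum_{i=0}^r(-z/t)^ia_i$ lies in $a_0+\n$ and satisfies $\nu([\tilde a,\n])=0$. So \eqref{e:dirac} gives
$$\{a_0,b_r\}=\nu([\tilde a,b_r])=z^{r+1}/(-t)^r,$$
and $t,z$ are Casimirs. Replacing $a_0$ with $(-t)^ra_0$ we obtain $\delta(\OO)\le r+1$. On the other hand, the bracket of any two functions vanishes to order at least $r+1$ at $\mu$, and the bracket is not zero. Hence $\delta(\OO)\ge r+1$. \qed

\section{The degree of the subregular slice}

From now on $\K=\C$, the Lie algebra $\g$ is simple of rank $\ell$, and $\OO$ is the subregular nilpotent orbit.

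\subsection{The Jacobian bracket}

Attach to $\g$ the polynomial $F(x,y,z,t_1,\dots,t_{\ell-1})$ in the following table. It is homogeneous for suitable positive weights. The last column gives the type of the simple singularity $\Sigma$ defined by $F_0=F|_{t=0}$.
$$\begin{array}{l|l|l}
\g & F & \Sigma\\ \hline
{\sf A}_\ell & yz+x^{\ell+1}+t_1x^{\ell-1}+\dots+t_{\ell-1}x & {\sf A}_\ell\\
{\sf B}_\ell\ (\ell\ge2) & yz+\Phi(x^2),\quad \Phi(w)=w^\ell+t_1w^{\ell-1}+\dots+t_{\ell-1}w & {\sf A}_{2\ell-1}\\
{\sf C}_\ell\ (\ell\ge3) & z^2+xy^2+x^\ell+t_1x^{\ell-1}+\dots+t_{\ell-1}x & {\sf D}_{\ell+1}\\
{\sf D}_\ell\ (\ell\ge4) & z^2+xy^2+x^{\ell-1}+t_1x^{\ell-2}+\dots+t_{\ell-2}x+t_{\ell-1}y & {\sf D}_\ell\\
{\sf E}_6 & z^2+y^3+x^4+t_1x^2y+t_2y+t_3x^2+t_4xy+t_5x & {\sf E}_6\\
{\sf E}_7 & z^2+y^3+y(x^3+t_1x+t_2)+t_3x^4+t_4x^3+t_5x^2+t_6x & {\sf E}_7\\
{\sf E}_8 & z^2+y^3+y(t_1x^3+t_2x^2+t_3x+t_4)+x^5+t_5x^3+t_6x^2+t_7x & {\sf E}_8\\
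{\sf F}_4 & z^2+y^3+x^4+t_1x^2y+t_2y+t_3x^2 & {\sf E}_6\\
{\sf G}_2 & z^2+x^3+y^3+t_1xy & {\sf D}_4
\end{array}$$

We use two known results. By the theorem of Brieskorn and Slodowy \cite[\S8.7]{Sl80}, the restriction $(\chi_1,\dots,\chi_\ell)$ of the adjoint quotient to the subregular Slodowy slice is isomorphic, by homogeneous polynomial changes of coordinates, to the map $(x,y,z,t)\mapsto(t,F)$. By the determinantal formula of \cite{DSV07}, the transverse bracket of $f$ and $f'$ is a fixed nonzero multiple of the Jacobian determinant of $(f,f',\chi_1,\dots,\chi_\ell)$. A constant factor does not affect degrees, and so we may assume that the Poisson bivector is
\begin{equation}
\label{e:jac}
\pi=F_x\,\partial_y\wedge\partial_z+F_y\,\partial_z\wedge\partial_x+F_z\,\partial_x\wedge\partial_y.
\end{equation}

\subsection{Upper bounds}

\begin{Proposition}
\label{P:upper}
The bracket \eqref{e:jac} has degree at most $3$ in suitable global polynomial coordinates. If $\g$ has type {\sf A}, or if $\Sigma$ is small, then the degree can be made at most $2$.
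\end{Proposition}

\begin{proof}
First let $\g$ have type ${\sf A}_\ell$, ${\sf C}_\ell$, ${\sf D}_\ell$, ${\sf E}_7$ or ${\sf E}_8$, and write $F|_{z=0}=\sum_jy^jA_j(x,t)$. If $t_i$ is the coefficient of $x^ay^j$ in $F$ then put $s_i=\partial_x^aA_j$. This substitution is triangular, so $x,y,z,s_1,\dots,s_{\ell-1}$ are global coordinates. The table shows that every $\partial_x^aA_j$ with $(a,j)\ne(0,0)$ has degree at most $1$ in $x$ and the $s_i$. Hence, in the new coordinates, the vector field $\partial_x$ of \eqref{e:jac} has coefficients of degree at most $1$, whilst $\partial_y$ and $\partial_z$ are constant. Also $F_x$ and $F_y$ have degree at most $2$, and $F_z$ is linear. So $\pi$ has degree at most $3$. In type {\sf A} all three partial derivatives are linear, and $\pi$ has degree at most $2$.

In type ${\sf B}_\ell$ use $s_i=\Phi^{(i)}(x^2)$ for $1\le i<\ell$. Then $\partial_xs_i=2xs_{i+1}$, where $s_\ell=\ell!$, and $(F_x,F_y,F_z)=(2xs_1,z,y)$. Again $\pi$ has degree at most $3$.

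Now suppose that $\Sigma$ is small and $\g$ is not of type {\sf A}. The form of \eqref{e:jac} is preserved by a substitution in $x,y,z$ over $\C[t]$ with Jacobian $1$, by an automorphism of $\C[t]$, and by adding an element of $\C[t]$ to $F$. It suffices to reduce $F$ to total degree $3$ by these operations. For ${\sf C}_3$, ${\sf D}_4$ and ${\sf G}_2$ there is nothing to do.

For ${\sf B}_2$ and ${\sf B}_3$ put $w=z+x^2$ and $Y=y-(\Phi(w)-\Phi(x^2))/z$. Then $F=Y(w-x^2)+\Phi(w)$.

For ${\sf D}_5$ put $z=w+\sqrt{-1}\,(x^2+t_1x/2)$. Then
$$F=w^2+\sqrt{-1}\,w(2x^2+t_1x)+xy^2+(t_2-t_1^2/4)x^2+t_3x+t_4y.$$

For ${\sf E}_6$ put $c=t_1^2/12$, $y=Y+c$ and $z=w+\sqrt{-1}\,(x^2+t_1Y/2)$. Up to an element of $\C[t]$,
$$F=w^2+\sqrt{-1}\,w(2x^2+t_1Y)+Y^3+(t_2+3c^2)Y+(t_3+ct_1)x^2+t_4xY+(t_5+ct_4)x.$$
In these last two cases a triangular change of the $t_i$ makes $F$ cubic. Types ${\sf C}_4$ and ${\sf F}_4$ are obtained by setting $t_4=0$ and $t_4=t_5=0$, respectively.
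\end{proof}

\subsection{Casimirs and Poisson threefolds}

Let $R=\C[[x,y,z,t]]$, with maximal ideal $\m$, and regard $\Sigma$ as the formal surface with ideal $I=(t,F)$. The ideal generated by all Poisson brackets is $J=(F_x,F_y,F_z)$. It has height $3$, since $F_0$ has an isolated critical point. Let $U$ be the span of $\partial_x,\partial_y,\partial_z$ in the tangent space at the origin.

We use dot and cross products for triples of functions. If a triple $p$ is a regular sequence in a power series ring, then exactness of the Koszul complex says that
\begin{equation}
\label{e:koszul}
b\cdot p=0\ \Rightarrow\ b=T\times p\text{ for some triple }T,\qquad b\times p=0\ \Rightarrow\ b\text{ is a multiple of }p.
\end{equation}

\begin{Lemma}
\label{L:threefold}
\leavevmode
\begin{enumerate}
\item If a formal $1$-form $\alpha$ satisfies $\pi(\alpha,\cdot)=0$, then the value of $d\alpha$ at the origin restricts to zero on $U$.
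\item Let $M$ be the zero locus of $\ell-1$ Casimirs in $\m$ whose differentials at the origin cut out $U$. Then $M$ is a smooth formal Poisson threefold containing $\Sigma$. The ideal of $\Sigma$ in $\cO_M$ is generated by $G=F|_M$. The Jacobian ideal of $G$ is $J\cO_M$, and its colength is the Milnor number of $\Sigma$.
\item For any coordinates $u_1,u_2,u_3$ on such an $M$ there is a unit $g\in\cO_M$ with
$$\omega:=\{u_2,u_3\}\,du_1+\{u_3,u_1\}\,du_2+\{u_1,u_2\}\,du_3=g\,dG.$$
If $G'(0)=0$ and $dG'$ is a unit multiple of $\omega$, then $G'$ also generates the ideal of $\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{e:koszul}, a form $\alpha$ as in (1) is an $R$-linear combination of $dF$ and the $dt_i$. These closed forms vanish on $U$ at the origin, and (1) follows.

Let $E$ be the weighted Euler vector field. If $c\in\m$ is a Casimir, the previous paragraph applied to $dc$ shows that $E(c)\in I$. Since the weights are positive and $I$ is homogeneous, $c\in I$. Hence $\Sigma\subseteq M$.

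The functions $x,y,z$ are coordinates on $M$, and in these coordinates the ideal of $\Sigma$ is $(F_0)$. Therefore $t_i|_M\in(F_0)$. As $F-F_0\in(t)(x,y,z)$, we obtain $G\in(1+\m_M)F_0$. Let $J_0$ be the Jacobian ideal of $F_0$. Euler's identity gives $F_0\in\m_MJ_0$. Thus both triples $(F_x,F_y,F_z)|_M$ and $\nabla G$ are congruent to $\nabla F_0$ modulo $\m_MJ_0$. By Nakayama's lemma each of them generates $J_0$, which proves (2).

Since $G$ is a Casimir on $M$, the cross product of these two triples is zero. By \eqref{e:koszul} they differ by a unit. A change of coordinates multiplies $\omega$ by a unit, so $\omega=g\,dG$ in all coordinates. Finally, if $dG'$ is a unit multiple of $dG$, then the Euler field of $F_0$ sends $G'$ into $(F_0)$, and so $G'\in(F_0)=(G)$. As $G$ and $G'$ have the same order of vanishing, they differ by a unit.
\end{proof}

\subsection{Quadratic models}

The following is the main step towards the lower bounds. An \emph{affine vector field} is one with coefficients of degree at most $1$.

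\begin{Proposition}
\label{P:quadratic}
Suppose that $\delta(\OO)\le2$ and that $\Sigma$ is not small. Then $\Sigma$ has type {\sf A}, and there exist
\begin{itemize}
\item[(i)] a vector space $W$ of dimension $\ell$, a polynomial $q$ on $W$ of degree at most $2$, and an isomorphism $R/J\cong\widehat\cO_{W,0}/(q)$;
\item[(ii)] an affine vector field $\xi$ on $W$ with $\xi(0)\ne0$, with formal trajectory $\gamma(\tau)$ through $0$,
\end{itemize}
such that $q\circ\gamma\ne0$ and the surjection $R/J\to R/(J+I)$ factors through $\C[[\tau]]/(q\circ\gamma)$.
\end{Proposition}

\begin{proof}
Take formal coordinates in which $\pi$ has degree at most $2$. After a linear change we may call them $u_1,u_2,u_3,v_1,\dots,v_{\ell-1}$, where the $dv_k$ cut out $U$. Write $\partial_i=\partial/\partial u_i$. The $R$-module spanned by $\partial_x,\partial_y,\partial_z$ has a basis $X_i=\partial_i+\sum_kT_i^k\,\partial/\partial v_k$ with $T^k_i\in\m$, and
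$$\pi=p_1X_2\wedge X_3+p_2X_3\wedge X_1+p_3X_1\wedge X_2,\qquad p=\big(\{u_2,u_3\},\{u_3,u_1\},\{u_1,u_2\}\big).$$
The triple $p$ generates $J$, so it is a regular sequence. Write $p=a+A$, where $a$ consists of linear forms and $A$ of quadratic forms. The other brackets are
$$B^k:=\big(\{u_i,v_k\}\big)_{i=1,2,3}=T^k\times p,\qquad \{v_k,v_l\}=p\cdot(T^k\times T^l).$$
The second expression lies in $\m^3$, so it is zero. It follows that $B^k\times B^l=0$. The entries of $B^k$ lie in $\m^2$, so they are quadratic forms.

If the $B^k$ are not all zero, we may therefore write $B^k=c_kb$, where $b$ is a homogeneous triple with no common factor and the $c_k$ are forms of degree $2-\deg b$. Then $b\cdot p=0$, and separating degrees gives $b\cdot a=b\cdot A=0$. By \eqref{e:koszul} we have $b=T\times p$ for some $T\in R^3$, so $\deg b\ge1$. This leaves three cases.

\smallskip\noindent
\emph{Case 1: every $B^k$ is zero.} The $v_k$ are Casimirs, and we apply Lemma~\ref{L:threefold} to $M=\{v=0\}$. On $M$ we have $p=g\nabla G$. As is usual in dimension three (cf.\ \cite{DH91}), consider the vector field
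$$Z=\operatorname{curl}p=\nabla g\times\nabla G.$$
It satisfies $Z(G)=0$. It is affine, so it equals its own $1$-jet. Thus $Z=\theta\times\nabla G_2$, where $\theta=\nabla g(0)$ and $G_2$ is the quadratic part of $G$.

If $Z=0$ then $\omega=dG'$ for a polynomial $G'$ of degree at most $3$ with $G'(0)=0$. By Lemma~\ref{L:threefold}(3) this polynomial defines $\Sigma$, so $\Sigma$ is small.

Suppose that $Z\ne0$. Then $Z$ is not the product of a linear form and a constant vector field, since no nonzero constant vector field kills $G$. In particular $G_2$ has rank at least $2$. If the rank is $3$ then $\Sigma$ is ${\sf A}_1$. Otherwise we may choose the $u_i$ so that $G_2=u_1u_2$, and then
$$Z=\theta_3(u_2\partial_2-u_1\partial_1)+(\theta_1u_1-\theta_2u_2)\partial_3,\qquad \theta_3\ne0.$$
Replacing $u_3$ with $u_3+(\theta_1u_1+\theta_2u_2)/\theta_3$ removes the second term. Now $Z(G)=0$ says that $G$ is a power series in $u_1u_2$ and $u_3$. Its Jacobian ideal is therefore $(u_1,u_2,p_3)$, whose colength is at most $\deg p_3\le2$. So $\Sigma$ is small in every event, and Case~1 does not occur.

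\smallskip\noindent
\emph{Case 2: $\deg b=2$.} The $c_k$ are constants. After a linear change of the $v_k$ we have $B^1=b$ and $B^k=0$ for $k>1$, so that $v_2,\dots,v_{\ell-1}$ are Casimirs. Put $w=v_1$ and let $e$ be the linear part of $T^1$. Then $b=e\times a$.

If $s$ is a polynomial triple with $s\cdot b=0$, then $s=\lambda a+\kappa e$ for rational functions $\lambda,\kappa$. These are polynomials, because $e\times s=\lambda b$, $s\times a=\kappa b$ and $b$ has no common factor. In particular
\begin{equation}
\label{e:noconst}
s\in\C^3,\quad s\cdot b=0\quad\Longrightarrow\quad s=0.
\end{equation}
Taking $s=A$ instead, we find linear forms $\lambda,\kappa$ with $p=(1+\lambda)a+\kappa e$. Consider the $1$-forms
$$\alpha_1=(1+\lambda)\,dw-e\cdot du,\qquad \alpha_2=\kappa\,dw+a\cdot du.$$
A form $\eta_0\,dw+\eta\cdot du$ is annihilated by $\pi$ if and only if $\eta_0b+\eta\times p=0$ and $\eta\cdot b=0$. Both $\alpha_1$ and $\alpha_2$ satisfy these conditions.

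Let $d'$ be the exterior derivative in the variables $u_1,u_2,u_3,w$ only. The form $d'\alpha_i$ has constant coefficients, and it vanishes on $U$ by Lemma~\ref{L:threefold}(1). Thus $d'\alpha_i=dw\wedge(s\cdot du)$ for some $s\in\C^3$. Hamiltonian vector fields are closed under brackets and are killed by $\alpha_i$, so $d\alpha_i$ vanishes on any two of them. Since $\pi$ has rank two, it follows that the contraction of $d\alpha_i$ with $\pi$ is zero. This contraction is $\pm s\cdot b$, and \eqref{e:noconst} gives $d'\alpha_i=0$.

Hence $\alpha_i=d'Q_i$ for polynomials $Q_1,Q_2\in\m$ of degree at most $2$, and these are Casimirs. Apply Lemma~\ref{L:threefold} to $M=\{Q_1=v_2=\dots=v_{\ell-1}=0\}$. On $M$ we have $\alpha_1=0$, and so
$$dQ_2=\Big(\frac{\kappa e}{1+\lambda}+a\Big)\cdot du=\frac{\omega}{1+\lambda}.$$
Therefore $\Sigma$ is the germ of $\{Q_1=Q_2=0\}$ in $\C^4$. By Lemma~\ref{L:quadrics} it is small, so Case~2 does not occur either.

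\smallskip\noindent
\emph{Case 3: $\deg b=1$.} Here $b=T(0)\times a$, so the entries of $b$ are linearly dependent. After a linear change of the $u_i$ we have $b_3=0$, and $b_1,b_2$ are independent linear forms. From $b\cdot p=0$ we get $(p_1,p_2)=\rho\,(b_2,-b_1)$ with $\deg\rho\le1$. Moreover $\rho(0)\ne0$, since $J$ has height $3$. Thus
\begin{equation}
\label{e:shape}
\pi=\beta\wedge\xi+p_3\,\partial_1\wedge\partial_2,\qquad \beta=b_1\partial_1+b_2\partial_2,\qquad \xi=\rho\,\partial_3+\sum_kc_k\frac{\partial}{\partial v_k}.
\end{equation}
As $\{u_3,v_k\}=0$, the Jacobi identity gives $\{\{u_1,u_3\},v_k\}=\{\{u_1,v_k\},u_3\}$. This reads $\beta(b_1\rho)c_k=\beta(b_1c_k)\rho$, or equivalently
$$c_k\,\beta(\rho)=\rho\,\beta(c_k).$$
Here $c_k$, $\beta(c_k)$ and $\beta(\rho)$ are linear forms. Comparing linear terms gives $\beta(c_k)=0$, and then $\beta(\rho)=0$ because some $c_k$ is nonzero. Since $b_1,b_2$ are independent, neither $\rho$ nor any $c_k$ involves $u_1$ or $u_2$. So $\xi$ is an affine vector field, nonzero at the origin, on the $\ell$-dimensional space $W$ with coordinates $u_3,v_1,\dots,v_{\ell-1}$.

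Choose formal coordinates $\tau,f_1,\dots,f_{\ell-1}$ on $W$ in which $\xi=\partial/\partial\tau$. By \eqref{e:shape} the $f_k$ are Casimirs, and Lemma~\ref{L:threefold} applies to $M=\{f=0\}$. In the coordinates $u_1,u_2,\tau$ we have
$$g\,dG=b_2\,du_1-b_1\,du_2+p_3\,d\tau.$$
On $M$ each $b_i$ is the sum of a linear form in $u_1,u_2$ and a series in $\tau$. Letting $K$ be $g(0)$ times the quadratic part of $G(u_1,u_2,0)$, we conclude that
\begin{equation}
\label{e:K}
g\,\partial_iG=\partial_iK+\phi_i(\tau)\quad\text{for }i=1,2,\qquad\text{where }\phi_i(0)=0.
\end{equation}

We claim that $K$ is nondegenerate. If not, a linear change of $u_1,u_2$, which preserves the form of \eqref{e:K}, gives $K=\varepsilon u_1^2$. If $\varepsilon=0$ then the Jacobian ideal of $G$ lies in $(\tau,\partial_\tau G)$, contradicting Lemma~\ref{L:threefold}(2). If $\varepsilon\ne0$ and $\phi_2'(0)\ne0$ then the Hessian of $G$ is nondegenerate, and $\Sigma$ is the small singularity ${\sf A}_1$. If $\phi_2'(0)=0$ then $\partial_2G\in(\tau^2)$, so the restriction of $\partial_\tau G$ to $\tau=0$ is independent of $u_2$. In that case all three partial derivatives of $G$ vanish along the $u_2$-axis, which is again impossible. This proves the claim.

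The Hessian of $G$ therefore has rank at least $2$, and so $\Sigma$ has type {\sf A}. The claim also shows that the linear subspace $\{b_1=b_2=0\}$ projects isomorphically onto $W$. Let $q$ be the restriction of $p_3$ to this subspace. Since $J=(b_1,b_2,p_3)$, we obtain
$$R/J\cong\widehat\cO_{W,0}/(q),\qquad \cO_M/J\cO_M\cong\C[[\tau]]/(q\circ\gamma).$$
The second algebra is finite dimensional, so $q\circ\gamma\ne0$. It surjects onto $R/(J+I)$ because $\Sigma\subseteq M$.
\end{proof}

\subsection{Proof of Theorem C}

The upper bounds are Proposition~\ref{P:upper}, together with the fact that \eqref{e:jac} is linear in type ${\sf A}_1$. The bracket is nonzero and vanishes at the origin, so $\delta(\OO)\ge1$.

Suppose that $\delta(\OO)=1$. Choose coordinates in which $\pi$ is linear, and define the $B^k$ as at the start of the proof of Proposition~\ref{P:quadratic}. Their entries lie in $\m^2$, so they vanish, and Lemma~\ref{L:threefold} applies to $M=\{v=0\}$. The ideal $J\cO_M$ has finite colength and is generated by linear forms, so it is the maximal ideal. Hence $\Sigma$ and $\g$ have type ${\sf A}_1$.

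It remains to exclude $\delta(\OO)\le2$ for the types in the third line of the theorem. For all of them $\Sigma$ is not small. Outside type {\sf B} it is not of type {\sf A} either, and Proposition~\ref{P:quadratic} gives the result.

Finally suppose that $\g$ has type ${\sf B}_\ell$ with $\ell\ge4$, and that $\delta(\OO)\le2$. Let $W,q,\xi,\gamma$ be as in Proposition~\ref{P:quadratic}. Then
$$\widehat\cO_{W,0}/(q)\cong R/J=\C[[x,t]]/\big(x\,\Phi'(x^2)\big).$$
This ring has embedding dimension $\ell=\dim W$, so $q$ is a quadratic form. It is not a domain, so $q=q_1q_2$ is a product of linear forms. The linear part of $\Phi'(x^2)$ is $t_{\ell-1}$, and so $\Phi'(x^2)$ generates a minimal prime of $R/J$. We may suppose that this prime is $(q_2)$. Then $\C[[\tau]]/(q_2\circ\gamma)$ surjects onto
$$R/\big(J+I+(\Phi'(x^2))\big)=\C[[x]]/(x^{2\ell-2}).$$
Hence the nonzero series $q_2\circ\gamma$ vanishes to order at least $2\ell-2$.

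On the other hand, $\xi$ preserves the $(\ell+1)$-dimensional space of polynomials of degree at most $1$ on $W$. By the Cayley--Hamilton theorem, $q_2\circ\gamma$ satisfies a monic homogeneous linear differential equation of order $\ell+1$ with constant coefficients. A nonzero solution of such an equation vanishes to order at most $\ell$. Thus $2\ell-2\le\ell$, which contradicts $\ell\ge4$. \qed

\end{document}
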